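\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{Kaluza--Klein Spectrum of Dyons and Instantons\\ in Five-Dimensional SQCD on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the BPS spectrum of five-dimensional $SU(2)$ gauge theory with four massless flavors on a circle, for all electric, magnetic, instanton, Kaluza--Klein (KK) and flavor charges. The refined index is given by a finite formula whose only input is the Seiberg--Witten periods. The formula holds at finite coupling in an explicit open region of vacua. This region reaches from infinity to the conformal point, and it fills the moduli space apart from a segment as $g_5\to0$. We find that a KK mode of a dyonic instanton is present or absent according to the sign of a single function. Some modes are absent in every vacuum of the region, however weak the coupling is. Near the conformal point, a state of instanton number $k\neq0$ exists only if $k$ divides its KK number, and the surviving states are generated by one line operator for each KK level.
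\end{abstract}

\section{Introduction}
When a five-dimensional theory is placed on a circle, each of its particles is expected to produce a tower of Kaluza--Klein (KK) modes. In $SU(2)$ gauge theory, quarks and gauge bosons are not the only such particles. There are also dyonic instantons \cite{LT}, and a monopole string wound on the circle gives further states. A BPS state of the compactified theory is therefore labeled by an electric charge $p$, a magnetic charge $q$, an instanton number $k$, a KK number $n$ and a flavor weight $w$. In this paper, we ask which of these states exist in a given vacuum.

For quarks and gauge bosons, the question was studied with string junctions by Ohtake at infinite coupling \cite{Ohtake}, and by Ohtake and Wakabayashi at finite coupling with four massless flavors \cite{OW}. Their numerical solution of the geodesic equations shows that quark KK modes decay in a region which shrinks to a point as $g_5\to0$. These states have $q=k=0$. States with general charges have been studied more recently with quivers and stability conditions. Complete spectra are known on fine-tuned loci \cite{CDZ,Longhi,DML,BDG}, including a locus of the four-flavor theory. Elsewhere they fix the spectrum only in principle, through repeated wall-crossing. Along the physical Coulomb branch, scattering diagrams have been constructed for local $\mathbb P^2$ \cite{BDLP} and local $\mathbb F_0$ \cite{LPR}. In the latter case the mass parameter is mostly taken real, and a proof that the flow trees are complete is sketched for a restricted range of phases. KK towers and their walls were also discussed in \cite{DGY,JY}.

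Can the spectrum for all charges be written down on an open set of physical vacua, at any value of the coupling? We show that it can for the model of \cite{OW}. In section 2, we derive the mass formula and define a region $\cR$ by the inequalities \eqref{region}. In section 3, we reduce the BPS states in $\cR$ to pairs of vector bundles on two curves with a map between them, and count these pairs. The main result is the formula \eqref{U}--\eqref{closed} for the refined index. From it we obtain the exact spectrum \eqref{inst} of dyonic instantons, and the selection rule \eqref{rule} at the conformal point. We take as input the standard description of BPS states as stable objects and their standard counting rules, which are stated at the start of section 3. Vacua outside $\cR$, among them those where the quark modes of \cite{OW} decay, are not treated.

\section{Seiberg--Witten solution}
\subsection{Seiberg--Witten curve}
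We set the radius to one. The curve of the model is \cite{OW}
\begin{equation}
y^2=x^3+(u-b)ux^2+c^2u^2x,\qquad b=\theta_2^4+\theta_3^4,\quad c=\theta_2^2\theta_3^2,
\end{equation}
where the Jacobi theta constants are evaluated at $\tau_0=4\pi i/g_5^2+\theta/2\pi$. It is singular at $u=b\pm2c$ and at $u=0$. The low energy theory at $u=0$ is the four-dimensional conformal theory with four flavors \cite{SW}. Let us put
\begin{equation}
\cosh\mu=\frac{b}{2c},\qquad \cosh\xi=\frac{b-u}{2c},\qquad \Real\mu>0 .
\end{equation}
This omits only the couplings with $\Real\mu=0$. For $\theta=0$ and any finite $g_5$, $\mu$ is real and positive. Weak coupling is $\mu\to\infty$.

The Picard--Fuchs equation of \cite{OW} is solved by $u^{-1/2}$ times the Legendre functions of $\cosh\xi$ of degree $-\frac12$. With $f(z)={}_2F_1(\frac12,\frac12;1;z)$, we normalize the periods by
\begin{equation}\label{periods}
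\frac{da}{d\xi}=\frac{i}{2\pi}\frac{(1-e^{-2\xi})f(e^{-2\xi})}{\sqrt{(1-e^{\mu-\xi})(1-e^{-\mu-\xi})}},\qquad
\frac{da_D}{da}=i\frac{f(1-e^{-2\xi})}{f(e^{-2\xi})},
\end{equation}
and by $a=a_D=0$ at $u=0$. For real $\mu$, the negative $u$-axis is mapped to $a\in i\mathbb R_+$. We continue to $0<u<b-2c$ so that $a>0$ there. Mehler's formula $P_{-1/2}(\cosh\xi)=\frac{\sqrt2}{\pi}\int_0^\xi(\cosh\xi-\cosh\xi')^{-1/2}d\xi'$ and an exchange of integrals give
\begin{equation}
m\equiv a_D(b-2c)=\frac{i\sqrt2}{2\pi}\int_1^{\cosh\mu}\frac{P_{-1/2}(z)\,dz}{\sqrt{\cosh\mu-z}}=\frac{i\mu}{\pi}.
\end{equation}
It is convenient to subtract the classical part of $a_D$ and define
\begin{equation}
\delta=a_D-2a^2-2am .
\end{equation}
As $\mu\to\infty$ with $u/b$ fixed, \eqref{periods} becomes
\begin{equation}\label{weak}
\frac ub=\sin^2\pi a,\qquad \delta=\frac{2}{\pi^2}\left\{\mathrm{Li}_2(-1)-\mathrm{Li}_2(-e^{2\pi ia})\right\}.
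\end{equation}

\subsection{Mass formula}
The model is engineered by the canonical bundle $Y$ of a del Pezzo surface $S$ of degree four \cite{MS,CM}. We take $S$ to be $\mathbb P^1\times\mathbb P^1$ blown up at four general points. Let $B,F$ be the two rulings and $E_i$ the exceptional curves, so that $K=-2B-2F+\sum E_i$. The conic bundle $\pi:S\to\mathbb P^1$ with fiber $F$ has four reducible fibers. The charge $\gamma=(p,q,k,n,w)$ of a complex on $S$ is
\begin{equation}
p=-K\cdot c_1,\quad q=\rk,\quad k=q+F\cdot c_1,\quad n=\chi-k,\quad w_i=(E_i-\tfrac12F)\cdot c_1 .
\end{equation}
The Dirac pairing is $\langle\gamma,\gamma'\rangle=\chi(\gamma,\gamma')-\chi(\gamma',\gamma)=qp'-pq'$. A BPS state has mass $|Z|$ with
\begin{equation}\label{Z}
Z(\gamma)=pa-qa_D+km-n .
\end{equation}
To confirm the assignment of charges, we rewrite this by Riemann--Roch as
\begin{equation}\label{ZJ}
Z=-\int_Se^{-J}\mathrm{ch}-(\delta+\tfrac12)q,\qquad J=-(a-\tfrac12)K+(m+1)F .
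\end{equation}
By \eqref{weak}, $\delta+\frac12$ tends to $\frac13=c_2(S)/24$ at large $|u|$ and weak coupling. Thus \eqref{ZJ} is the usual large radius central charge. The charges with $k=n=0$ are massless at $u=0$, and $\cO_S$ is massless at $u=b-2c$. These assignments are discrete, so they hold for all $\mu$.

We shall use two changes of frame, both of which leave $w$ fixed. The monodromy at infinity is the tensor product with $K^{-1}$. It preserves $Z$ and $\delta$:
\begin{equation}\label{mono}
\begin{aligned}
(p,q,k,n)&\to(p+4q,\,q,\,k+2q,\,n+p+2q),\\
(a,a_D)&\to(a+1,\,a_D+4a+2m+2).
\end{aligned}
\end{equation}
The duality $M\to M^\vee\otimes\omega[1]$, with $\omega=\cO(K+2F)$, sends $Z$ to $-\bar Z$:
\begin{equation}\label{CP}
(p,q,k,n)\to(p,-q,k,-n),\qquad (a,a_D,m)\to(-\bar a,\bar a_D,-\bar m).
\end{equation}

Now we define the region. For $\nu\in\mathbb Z$, let
\begin{equation}
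\eta_\nu=2a+2m+\frac{\delta+\epsilon_\nu}{a-\nu/2},\qquad
\epsilon_\nu=\begin{cases}0&(\nu\text{ even})\\ \frac12&(\nu\text{ odd}).\end{cases}
\end{equation}
In particular $\eta_0=a_D/a$ and $\eta_1+1=2(a_D-m)/(2a-1)$. The other $\eta_\nu$ are their images under \eqref{mono}, up to real constants. On the covering of the space of regular vacua $(u,m)$, we impose
\begin{equation}\label{region}
\Image a>0,\qquad \Image m>0,\qquad \Image\eta_\nu>0\quad(\nu\in\mathbb Z).
\end{equation}
Locally only finitely many $\nu$ matter, so this set is open.

It contains the negative $u$-axis for large real $\mu$. Indeed, on this axis \eqref{periods} gives $da_D/da=2i\xi/\pi+O(1)$ and $a=i(\xi-\mu)/2\pi+O(1)$, uniformly in $\mu\ge1$. Hence $|\delta|\le C|a|$ with $C$ independent of $\mu$, and $\Image\eta_\nu\geq2\Image m-C$. We define $\cR$ as the connected component containing this axis. It includes the following vacua.
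\begin{itemize}
\item For every coupling, all sufficiently large $|u|$, since $\delta=O(|a|)$ there.
\item For every coupling, all sufficiently small $|u|$ with $\Image a>0$. There $\eta_0$ tends to the four-dimensional coupling, and $\Image\eta_\nu\to2\Image m$ for $\nu\ne0$.
\item For $\Real\mu$ large enough, any given compact set of $u/b$ disjoint from $[0,1]$, by \eqref{weak}.
\end{itemize}

\section{Stability of KK modes}
We use two standard inputs. The first is $\Pi$-stability \cite{Douglas,Br}. A regular vacuum defines a stability condition on the derived category of $Y$ with central charge \eqref{Z}, and the BPS states are its semistable objects. The stability condition depends continuously on $(u,m)$, and at large $|u|$ the KK photons $\cO_x$, $x\in S$, are stable of phase one. Apart from photons located away from $S$, all objects are supported on $S$. We write $\cP(\phi)$, $\cP(\le\phi)$, and so on for the objects whose Harder--Narasimhan (HN) factors have the indicated phases. An object $M$ is equivalent to its push-forward $\bar M$ to $S$ together with a nilpotent field $\Phi:\bar M\to\bar M\otimes K$.

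The second input is the counting of states. Let $t$ be the spin fugacity and let $X_\gamma X_{\gamma'}=(-t)^{\langle\gamma,\gamma'\rangle}X_{\gamma+\gamma'}$. If the objects of a family have unique filtrations with factors in given families, its generating series is the product of theirs, with subobjects on the left \cite{KS}. By dimensional reduction \cite{Kinjo}, the series of all $M$ with $\bar M$ in an open family $\mathfrak M$ on $S$ is
\begin{equation}\label{dimred}
\sum_{\bar M\in\mathfrak M}\frac{(-t)^{\chi(\bar M,\bar M)}}{|\Aut\bar M|}X_{[\bar M]},
\end{equation}
where the count is motivic with $|\mathbb C|=t^2$. In a generic vacuum the charges of one phase commute. Their refined indices $\Omega$ are defined by writing the series of that phase as
\begin{equation}\label{Omega}
\exp\sum_{\gamma}\sum_{l\geq1}\frac{\Omega(\gamma;t^l)}{l(t^{-l}-t^l)}X_{l\gamma}.
\end{equation}
A hypermultiplet has $\Omega=1$, and a vector multiplet has $\Omega=-t-t^{-1}$.

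Our method is to split each object along the conic bundle. We set $G=R\pi_*\bar M$ and define $A$ by the triangle
\begin{equation}\label{triple}
A\to\pi^*G\to\bar M .
\end{equation}
Then $R\pi_*A=0$, and
\begin{equation}\label{ranks}
\rk G=k,\qquad \deg G=n,\qquad \rk A=k-q,\qquad p(A)=2n-p .
\end{equation}
This is the decomposition behind the perverse sheaves of \cite{Flops}, and it makes $\bar M$ an analog of a holomorphic triple \cite{BG}. Counting along the fibers of a ruled surface is familiar at large radius \cite{Moz}.

We need the following known facts. The complexes with $R\pi_*A=0$ form the derived category of an orbifold $\mathbb P^1$ with four $\mathbb Z_2$ points \cite{Kuz}, and sheaves on the orbifold are sheaves on $S$. Its line bundles are $\cO(-B+jF+\sum_{i\in\Sigma}E_i)$ with $\Sigma\subset\{1,2,3,4\}$. Its simple torsion sheaves are $\cO_F(-1)$ for smooth fibers $F$, and $\cO_E(-1)$ for the eight components $E$ of reducible fibers. Define the slope by $s=p/2q$. Every bundle is a direct sum of semistable ones. For these, $\Hom(A,A')=0$ if $s>s'$ and $\Ext^1(A,A')=0$ if $s<s'$, and those of one slope form a category equivalent to the torsion sheaves \cite{GL,LM}. This is the BPS category of the four-dimensional theory \cite{CV}. For coprime $(p,q)$ it contains eight hypermultiplets of charge $(p,q)$ with $|w|=1$, and one vector multiplet of charge $(2p,2q)$ with $w=0$.

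Let $0\to\omega\to\cV\to\cO\to0$ be the nontrivial extension. Then $R\pi_*\cV=0$, and $\cV_j=\cV\otimes\cO(jF)$ has slope $j$. Serre duality gives $\RHom(A,\omega(jF))=0$, so that
\begin{equation}\label{V}
\RHom(A,\cO(jF))=\RHom(A,\cV_j).
\end{equation}
The bundle $\cV$ is stable. Indeed, by \eqref{V} a line subbundle has a nonzero map to $\cO$, and so it has $p<0$ because $-K$ is ample.

\paragraph*{Quarks and gauge bosons}
We first show that the perturbative modes do not decay in $\cR$. They will serve as probes of all other states. Let $\cT_0$ consist of the simple torsion sheaves above, let $\cT_1$ consist of $\cO_F$ for all fibers, and let $\cT_{\nu+2}=\cT_\nu\otimes K^{-1}$. These are the KK modes of quarks and $W$-bosons. (The $W$-boson strings of \cite{OW} are those with even $\nu$.) Their central charges are positive multiples of $a-\nu/2$, so their phases $\phi_\nu\in(0,1)$ increase with $\nu$.

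Suppose for the moment that they are all semistable. Then for $T\in\cT_\nu$ and $i\le0$,
\begin{equation}\label{van}
\begin{aligned}
\Hom_S(T,\bar M[i])&=0&&\text{if } M\in\cP(\le\phi),\ \phi<\phi_\nu,\\
\Hom_S(\bar M,T[i])&=0&&\text{if } M\in\cP(\ge\phi),\ \phi>\phi_\nu .
\end{aligned}
\end{equation}
To prove the first line, we use the exact sequence
\[
\Hom_Y(T,M[i])\to\Hom_S(T,\bar M[i])\xrightarrow{\Phi}\Hom_S(T\otimes K^{-1},\bar M[i]).
\]
The left term vanishes by semistability, for $T$ and for every $T\otimes K^{-l}$ with $l>0$. Hence all powers of $\Phi$ are injective on the middle term, which must vanish since $\Phi$ is nilpotent. The second line follows in the same way from $T\otimes K^{l}$.

From \eqref{van} we obtain two statements.
\begin{itemize}
\item[(a)] Let $\phi_{-1}<\phi<\phi_1$. If $M\in\cP(\ge\phi)$, then $G$ has no cohomology in positive degrees. If $M\in\cP(\le\phi)$, then $G$ has none in negative degrees and $H^0(G)$ is locally free.
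\item[(b)] Let $\phi_0<\phi<\phi_2$. Then the same holds for $A$.
\end{itemize}
For (a), note that $\RHom(\cO_F,\bar M)=\RHom(\cO_z,G)$ for $F=\pi^{-1}(z)$. The first line of \eqref{van} with $\nu=1$ gives $\Hom(\cO_z,G[i])=0$ for $i\le0$. The second line with $\nu=-1$ and Serre duality give the vanishing for $i\ge2$. A complex on a smooth curve is the sum of its shifted cohomology sheaves, so (a) follows. For (b), note that $\RHom(\bar M,T)=\RHom(A[1],T)$ for $T\in\cT_0$. The second line with $\nu=0$ gives $\Hom(A,T[i])=0$ for $i\le-1$. The first line with $\nu=2$ and Serre duality give the vanishing for $i\ge1$.

Now let $\cR'\subset\cR$ be the set where all $\cO_x$ are stable of phase one and all $\cT_\nu$ are semistable. We show that $\cR'$ is nonempty, open and closed.

Firstly, we bound the modes that can be unstable while the photons are stable. In such a vacuum, $\cP(0,1]$ is the tilt of coherent sheaves with respect to $H=\Image J$ \cite{K3,BM}. Its objects have two cohomology sheaves. The sheaf $H^{-1}$ is pure of dimension two, and its slope-stable factors $N$ have $\Image Z(N)\le0$. The two-dimensional slope-stable factors of $H^0$ have $\Image Z(N)>0$. Such an $N$ is a sheaf on $S$, since $\Phi$ would map it to a stable sheaf of smaller slope. The Bogomolov inequality and the Hodge index theorem, applied to \eqref{ZJ}, give
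\begin{equation}\label{bog}
\frac{\Real Z(N)}{\rk N}\ge\frac{H^2}{2}-\Real\delta-\frac12-\frac{1}{2H^2}\left(\frac{\Image Z(N)}{\rk N}+\Image\delta\right)^2,
\end{equation}
where $H^2=4\Image a\,\Image(a+m)$. The photons also stay stable under $Z\to Z+i\varepsilon q$ for small real $\varepsilon$. Choosing $\varepsilon$ so that $N[1]$ has phase one, we see that $\Real Z(N)>0$ whenever $|\Image Z(N)|/\rk N$ is small. Together with \eqref{bog}, this gives a locally uniform constant $C\geq0$ such that
\begin{equation}\label{bound}
\Real Z(N)\ge-C|\Image Z(N)|\qquad\text{if } |\Image Z(N)|\le2\Image a .
\end{equation}

Suppose that $T\in\cT_\nu$ is unstable. Its first HN factor is a sheaf. It is two-dimensional, since no subsheaf of $T$ has a larger phase. Its pure two-dimensional quotient has phase above $\phi_\nu$ and $\Image Z\le2\Image a$, so \eqref{bound} gives $\cot\pi\phi_\nu>-C$. Similarly, the last HN factor has $H^{-1}\neq0$, and $H^{-1}[1]$ has phase below $\phi_\nu$, which gives $\cot\pi\phi_\nu<C$. Thus only finitely many $\nu$ can be unstable, locally uniformly. Far out on the negative $u$-axis, \eqref{bog} allows $C=0$. Hence no mode is unstable there, and $\cR'$ is nonempty.

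Secondly, consider a point of $\cR'$ and the stable factors of a semistable object with $q=k=0$ and phase $\phi_\nu$. By \eqref{mono} we may take $\nu=0$ or $1$. For $\nu=0$, (a) shows that $G$ is a vector bundle for each factor. The ranks add up to $k=0$, so $G=0$ and the factor has $Z=p'a-q'a_D$. This is parallel to $a$, and $\Image\eta_0\neq0$ forces $q'=0$. For $\nu=1$, (b) shows in the same way that $A=0$. The factor then has $Z=n'(2a-1)-k'(a_D-m)$, and $\Image\eta_1\ne0$ forces $k'=0$. In both cases the factors remain aligned when the vacuum moves, so there is no wall. With the previous bound and the openness of photon stability, this shows that $\cR'$ is open.

Thirdly, consider a limit point of $\cR'$ in $\cR$. The $\cT_\nu$ are semistable there, and $\cO_x$ is semistable of phase one. Let $M$ be a stable factor of $\cO_x$. Applying \eqref{van} to $M$ and $M[-1]$ and using Serre duality, we find $\Hom(\bar M,\cO_F(j)[i])=0$ for all $j$ unless $i=1,2$. Hence, on a general fiber, line bundles occur in $\bar M|_F$ only in degree $-1$. The ranks of the factors are then nonpositive and add up to zero, so all their cohomology sheaves have rank zero. Since $M$ is also stable at nearby points of $\cR'$, it is a shift of a sheaf of dimension at most one. As $\Image Z(M)=0$ and $H$ is ample, the dimension is zero. Then $Z(M)$ is a negative integer, so $\cO_x$ has only one factor. Thus $\cR'$ is closed.

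We conclude that $\cR'=\cR$. In particular, (a) and (b) hold throughout $\cR$, and the modes with $q=k=0$ and phase $\phi_\nu$ keep their perturbative indices.

\paragraph*{General charges}
Next we fix a generic vacuum in $\cR$ and a charge $\gamma$. A real $Z(\gamma)$ requires $p=q=k=0$, and such charges undergo no wall-crossing. Otherwise, replacing $\gamma$ by $-\gamma$ if necessary, we write $Z(\gamma)=|Z|e^{i\pi\psi}$ with $0<\psi<1$. For a complex number $z$ and a charge $\gamma'$, we define
\begin{equation}
[z]=\Real z-\Image z\,\cot\pi\psi,\qquad \zeta(\gamma')=-[Z(\gamma')].
\end{equation}
Then $\zeta$ is positive for phases in $(\psi,\psi+1)$ and negative for phases in $(\psi-1,\psi)$. Also $\phi_\nu<\psi$ if and only if $\nu<2[a]$. An integer value of $2[a]$ occurs only for the perturbative modes just treated.

The operation \eqref{mono} sends $[a]$ to $[a]+1$, and \eqref{CP} sends $[a]$ to $-[a]$. Both preserve the indices and the semistability of the $\cT_\nu$. So we can choose the frame such that
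\begin{equation}\label{frame}
0<\alpha\equiv[a]<\tfrac12 .
\end{equation}
Now $\phi_0<\psi<\phi_1$, and both (a) and (b) apply at $\phi=\psi$. From \eqref{Z} and \eqref{ranks},
\begin{equation}\label{zeta}
\zeta(M)=(1-2\alpha)(\deg G-s_G\rk G)+\alpha\,(p(A)-2s_A\rk A),
\end{equation}
where
\begin{equation}\label{sAsG}
s_A=\frac{[a_D]}{[2a]},\qquad s_G=\frac{[a_D-m]}{[2a-1]} .
\end{equation}
Let $I$ be the closed interval with endpoints $s_A$ and $s_G$.

Let $\cH$ be the class of $M$ for which $A$ and $G$ are sheaves. By a subobject or a quotient in $\cH$, we mean one which is so on both $A$ and $G$. We shall filter its objects in two ways.

The first filtration is by phase. For $M\in\cH$, cut the HN filtration just above or just below $\psi$. By (a), (b) and the long exact sequences of cohomology, the two pieces lie in $\cH$, and they are a subobject and a quotient. Now cut just below $\psi+1$ instead. The upper piece has $A$ and $G$ in degrees $\le-1$, and the lower piece has them in degrees $\ge-1$. The long exact sequences force the upper piece to vanish. The same argument at $\psi-1$ shows that $\cH\subset\cP(\psi-1,\psi+1)$. It follows that
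\begin{equation}\label{sub}
\begin{aligned}
&\text{subobjects of }M\in\cH\cap\cP(\le\psi)\text{ have }\zeta\le0,\\
&\text{quotients of }M\in\cH\cap\cP(\ge\psi)\text{ have }\zeta\ge0 .
\end{aligned}
\end{equation}
Indeed, a subobject with $\zeta>0$ would have a nonzero piece in $\cP(>\psi)$ which injects into $M$. The statement for quotients is dual.

The second filtration is by slope. Let $A$ and $G$ be locally free, and give the summand $\cO(j)$ of $G$ the slope $j$. By \eqref{V}, the map in \eqref{triple} sends the part $A^{>s}$ of slopes above $s$ into $\pi^*G^{>s}$. We obtain a subobject $\bar M^{>s}$ with quotient $\bar M^{\le s}$. Both curves have homological dimension one. Therefore $\Ext^3(\bar M^{\le s},\bar M^{>s})$ vanishes, and $\Ext^2(\bar M^{\le s},\bar M^{>s})$ is a quotient of $\Ext^1(A^{\le s},\pi^*G^{>s})$. The last group is zero by \eqref{V}. By Serre duality,
\begin{equation}
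\Hom(\bar M^{>s},\bar M^{\le s}\otimes K[i])=0\qquad(i=0,-1).
\end{equation}
Hence $\Phi$ preserves the subobject in a unique way, and $M$ itself has a unique filtration by decreasing slope.

Now we compare the two filtrations. By \eqref{zeta}, a nonzero object with all slopes above $I$ has $\zeta>0$, and one with all slopes below $I$ has $\zeta<0$. Thus \eqref{sub} shows that an object of $\cH\cap\cP(\le\psi)$ has no slope above $I$. Likewise a locally free object of $\cH\cap\cP(\ge\psi)$ has no slope below $I$. Let $\cH_I$ consist of the objects for which $A$ and $G$ are locally free with all slopes in $I$. We have just shown that $\cP(\psi)\subset\cH_I$. Moreover, $\cH_I$ is closed under extensions. It is also closed under the phase filtration, because passing to a subobject does not raise the largest slope and passing to a quotient does not lower the smallest. Computing the generating series of $\cH_I$ from each filtration, we obtain
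\begin{equation}\label{two}
\prod^{\searrow}_{s\in I\cap\mathbb Q}U_s=U_+U_0U_- .
\end{equation}
Here $U_s$ counts the objects of pure slope $s$, and $s$ decreases from left to right. The factor $U_0$ counts $\cP(\psi)$, and the nonconstant terms of $U_\pm$ have $\pm\zeta>0$. The argument is unchanged if $I$ is enlarged.

It remains to compute $U_s$ from \eqref{dimred}. Write $s=p/2q$ with $p,q$ coprime and $q>0$. The objects with $G=0$ are the four-dimensional dyons $A[1]$, and their series is
\begin{equation}\label{Lambda}
\Lambda_s=\exp\sum_{l\ge1}\frac{\sum_{w}X_{l(-p,-q,0,0,w)}-(t^l+t^{-l})X_{l(-2p,-2q,0,0,0)}}{l(t^{-l}-t^l)} .
\end{equation}
The sum is over the eight weights with $|w|=1$ allowed for $(p,q)$. They form the vector of $SO(8)$ for even $q$. For odd $q$ they form a spinor, whose chirality is fixed by the parity of $p$. If $s$ is not an integer, then $G=0$ and $U_s=\Lambda_s$.

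For $s=j\in\mathbb Z$, we have $G=\cO(j)^{k}$ and must count the maps $A\to\cV_j^{k}$. Since $\cV_j$ is stable, the image is $\cV_j^{l}$, specified by a point of the Grassmannian $Gr(l,k)$. The kernel $A'$ is any semistable bundle of slope $j$. We have $\chi(\cV_j,A')=\chi(A',\cV_j)=0$, because $\cV_j$ has $w=0$ and the slopes agree. Hence the extensions contribute $|\Ext^1(\cV_j^l,A')|/|\Hom(\cV_j^l,A')|=1$, and $\chi(\bar M,\bar M)=k^2+\chi(A',A')$. The sum over $A'$ gives $\Lambda_j$, and so
\begin{equation}
U_j=\Lambda_j\sum_{k\ge l\ge0}\frac{(-t)^{k^2}|Gr(l,k)|}{|GL_k|}X_{(k-l)h_j^++lh_j^-},\qquad h_j^\pm=(\pm2j,\pm1,1,j,0).
\end{equation}
Here $h_j^+$ is the charge of $\cO(jF)$ and $h_j^-$ is that of $\omega(jF)[1]$. With $(x)_k=\prod_{i=1}^k(1-x^i)$, the coefficient equals $t^k/\{(t^2)_l(t^2)_{k-l}\}$. The sum therefore factorizes into
\begin{equation}
H_j=\mathbb E(X_{h_j^+})\,\mathbb E(X_{h_j^-}),\qquad
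\mathbb E(X)=\sum_{k\ge0}\frac{t^kX^k}{(t^2)_k}=\exp\sum_{l\ge1}\frac{X^l}{l(t^{-l}-t^l)} .
\end{equation}

In summary, the spectrum at any generic point of $\cR$ is determined as follows. Given $\gamma$, pass to the frame \eqref{frame} and compute the interval $I$ from the periods by \eqref{sAsG}. Form the product
\begin{equation}\label{U}
U=\prod^{\searrow}_{s\in I\cap\mathbb Q}\Lambda_sH_s,\qquad H_s=1\text{ for }s\notin\mathbb Z .
\end{equation}
Then the series \eqref{Omega} of the BPS states with the phase of $\gamma$ is the middle factor of the unique factorization $U=U_+U_0U_-$. Let $U(\gamma')$ be the term of $U$ with charge $\gamma'$. Reineke's inversion of the HN recursion \cite{Reineke} gives this factor explicitly:
\begin{equation}\label{closed}
\boxed{\;U_0(\gamma)=\sum_{l\ge1}(-1)^{l-1}\sum_{\substack{\gamma_1+\dots+\gamma_l=\gamma\\ \zeta(\gamma_1+\dots+\gamma_i)>0\ \ (i<l)}}U(\gamma_1)\cdots U(\gamma_l)\;}
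\end{equation}
with all $\gamma_i\ne0$. The sum is finite, since the slopes are bounded and the ranks $\rk A+\rk G$ of the constituents are positive and add up to $2k-q$. If $\gcd(p,q,k,n)=1$, then $\Omega(\gamma)X_\gamma=(t^{-1}-t)U_0(\gamma)$. In general one takes the logarithm in \eqref{Omega}.

Thus the whole spectrum is built from the four-dimensional dyons and one doublet $h_j^\pm$ for each KK level. The product \eqref{U} plays the role of the fine-tuned spectra of \cite{Longhi,DML,BDG}, while \eqref{two} connects it directly to the physical vacuum. Two consequences are immediate. In the frame \eqref{frame}, a state must have $k\ge0$ and $k\geq q$. If $I$ contains no integer, the only states of phase $\psi$ are four-dimensional dyons.

\paragraph*{Dyonic instantons}
As a first application, we consider $\gamma=(p,0,1,n,w)$. Both changes of frame preserve $p$, $q=0$ and $k=1$. By \eqref{ranks}, $G=\cO(n)$ and $A$ is a line bundle of slope $n-p/2$, so $w$ must be one of eight spinor weights. The only constituents are $h=h_n^+$ and the dyon $\ell=(p-2n,-1,0,0,w)$, with $\langle h,\ell\rangle=p$. They are the KK monopole and the monopole which make up an instanton on a circle \cite{LY,DGY}.

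We may enlarge $I$ to contain both slopes. Then $U(\gamma)=(-t)^{|p|}X_\gamma/(t^{-1}-t)^2$, where $h$ stands on the left if $p>0$ and on the right if $p<0$. Formula \eqref{closed} subtracts the product in which the constituent with $\zeta>0$ stands on the left. The result is nonzero exactly when $p\,\zeta(h)<0$. From $[Z(\gamma)]=0$ we have $n=[m]+p\alpha$. We also have
\[
[a^2]=\alpha^2-\frac{(\Image a)^2}{\sin^2\pi\psi},\qquad [am]=\alpha[m]-\frac{\Image a\,\Image m}{\sin^2\pi\psi}.
\]
Substituting these into $\zeta(h)=(1-2\alpha)(n-s_G)$, we find $\zeta(h)=-D$ with
\begin{equation}
D=\frac{2\Image a\,\Image(a+m)}{\sin^2\pi\psi}-[\delta]-2\alpha^2-p\,\alpha(1-2\alpha).
\end{equation}
In an arbitrary frame, the same expression holds with $\alpha$ the distance from $[a]$ to the nearest integer. Therefore
\begin{equation}\label{inst}
\Omega(p,0,1,n,w)=\begin{cases}\displaystyle(-1)^{p-1}\frac{t^{|p|}-t^{-|p|}}{t-t^{-1}}&(pD>0)\\[2mm] 0&(pD\le0).\end{cases}
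\end{equation}

For fixed $p>0$ and large $|u|$, the first term of $D$ dominates. We recover the five-dimensional multiplet, whose moduli space is the linear system $\mathbb P^{p-1}$, for every $n$. The first term also dominates for large $|n|$ in a fixed vacuum, since it grows as $n^2$ while $[\delta]$ grows at most linearly. So each tower with $p>0$ lacks at most finitely many modes.

On the other hand, fix any vacuum in $\cR$ and let $p\to\infty$ with $n/p\to\frac14$. Then $\pi\psi\to\arg(a-\frac14)$ and $\alpha\to\frac14$, so that $D=-p/8+o(p)$. These modes are absent. Thus every vacuum in $\cR$ has gaps in the KK towers of sufficiently charged instantons, at any coupling. This differs from the decay of quarks found in \cite{OW}, which is confined to a region that disappears at weak coupling.

\paragraph*{States near the conformal point}
Finally, we separate the four-dimensional dyons from \eqref{U}. If $\gamma$ is not itself such a dyon, $s_A$ is irrational in a generic vacuum. Define
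\begin{equation}
C_j=\Bigl(\prod^{\searrow}_{s_A<s<j}\Lambda_s\Bigr)^{-1}\quad(j>s_A),\qquad
C_j=\prod^{\searrow}_{j<s<s_A}\Lambda_s\quad(j<s_A).
\end{equation}
We move the $\Lambda_s$ with $s>s_A$ to the far left of \eqref{U} and the others to the far right. There they are absorbed into $U_+$ and $U_-$. Hence $U_0$ is also the middle factor of the finite product $\prod^{\searrow}_{j\in I\cap\mathbb Z}\widehat H_j$, where
\begin{align}
\widehat H_j&=C_jH_jC_j^{-1}=\exp\sum_{l\ge1}\frac{X_{(0,0,l,lj,0)}\,T_l(L_j)}{l(t^{-l}-t^l)},\label{Hhat}\\
L_j&=C_j\left(X_{(2j,1,0,0,0)}+X_{(-2j,-1,0,0,0)}\right)C_j^{-1},
\end{align}
and $T_l(z+z^{-1})=z^l+z^{-l}$. Conjugation by $C_j$ is the wall-crossing rule for framed BPS states \cite{GMN}. We can therefore read $L_j$ as the framed generating function of a line operator of the four-dimensional theory, namely the $S$-dual of the fundamental Wilson line with charge $(2j,1)$. Such functions are described through the skein algebra of the four-punctured sphere in \cite{Bousseau}, although we do not need this description. For $k=1$ only the term linear in $\widehat H_n$ contributes. Thus, throughout $\cR$ and in the frame \eqref{frame},
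\begin{equation}
\Omega(p,q,1,n,w)=\text{coefficient of }X_{(p,q,0,0,w)}\text{ in }L_n .
\end{equation}

Now fix the coupling and a charge with $k>0$. Let $u\to0$ in a direction with $0<\arg a<\pi$ and $\arg a\neq\arg(km-n)$, in the frame where $a\to0$. Then $\alpha\to0$, so \eqref{frame} is reached by at most the reflection \eqref{CP}. Moreover $s_G\to n/k$, and $s_A$ has a finite limit. Let $M$ be a BPS state of this charge. The rank and the slopes of $A$ stay bounded, so the second term of \eqref{zeta} is $O(|a|)$ for the subobject $M^{>n/k}$. If $G$ had a summand $\cO(j)$ with $j>n/k$, the first term would be at least $1/k-O(|a|)$, in contradiction with \eqref{sub}. Since the average slope of $G$ is $n/k$, all its summands have this degree. We conclude that, for each fixed charge and sufficiently small $|u|$,
\begin{equation}\label{rule}
\Omega(p,q,k,n,w)=0\qquad\text{unless }k\text{ divides }n .
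\end{equation}

When $n=kj$, the same estimate shows that, up to the order needed for $\gamma$, the terms of $\widehat H_{j'}$ have $\zeta>0$ for $j'>j$ and $\zeta<0$ for $j'<j$. These factors are absorbed into $U_\pm$. The index is then given by \eqref{closed} with $U$ replaced by the single factor \eqref{Hhat}. Thus, as the conformal point is approached at any finite coupling, a tower with instanton number $k$ retains at most every $k$-th KK mode, and the states at level $n/k=j$ are all generated by the one line operator $L_j$.

\end{document}
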